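\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title[Smooth desingularization and its obstructions]{Smooth desingularization of $b^m$-symplectic structures and its obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $b^{2k}$-symplectic Poisson structure is a $C^{2k-1}$-limit of symplectic structures, by a theorem of Guillemin, Miranda and Weitsman. We show that every $b^m$-symplectic structure is the endpoint of a straight ray of Poisson structures, which are symplectic for $m$ even and log-symplectic for $m$ odd. This gives $C^\infty$ convergence for both parities. We then ask whether the local $b^m$-Darboux form is enough for a desingularization to exist, and show that it is not, for any $m\ge2$. Among structures with this local form, the $b^m$-symplectic ones are exactly those that can be desingularized to first order. A uniform limit of symplectic structures must have a critical hypersurface whose symplectic foliation is a uniform limit of fibrations over the circle. For $m=2$ this condition is also sufficient. For even $m\ge4$ no condition on the induced structure of the hypersurface is both necessary and sufficient.
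\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold of dimension $2n$ and $Z\subset M$ a closed two-sided hypersurface. We call a Poisson structure $\Pi$ \emph{locally $b^m$-symplectic} if it is nondegenerate off $Z$ and each point of $Z$ has coordinates in which $Z=\{x_1=0\}$ and
\begin{equation}\label{eq:darboux}
\Pi=x_1^m\,\partial_{x_1}\wedge\partial_{y_1}+\sum_{i=2}^n\partial_{x_i}\wedge\partial_{y_i}.
\end{equation}
For $m=1$ these are the $b$-symplectic, or log-symplectic, structures of \cite{GMP}. For $m\ge 2$ the \emph{$b^m$-symplectic} structures of Scott \cite{Scott} form a subclass, in which a single defining function is adapted to $\Pi$ along all of $Z$ (Definition \ref{def:bm}). Between the two classes lie the symplectic forms on hypersurface algebroids studied by Bischoff, del Pino and Witte \cite{BPW,BW}.

Guillemin, Miranda and Weitsman \cite{GMW} proved that a $b^m$-symplectic form can be changed in an $\epsilon$-neighborhood of $Z$ into a symplectic form if $m$ is even, and into a folded symplectic form if $m$ is odd. In the even case the dual bivector fields converge to $\Pi$ in the $C^{m-1}$-topology. In the odd case there is no convergence statement. As far as we know this is still the strongest version available, and it is the one used in \cite{MP,GM}. (See \cite{BMO} for a variant with $m$ odd. In \cite{Rankin} the word desingularization refers to the different problem of lifting $\Pi$ to a Lie algebroid.)

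Throughout, limits of symplectic structures are limits of their bivector fields. Our first result, Theorem \ref{thm:ray}, removes both the bound on the number of derivatives and the restriction on parity.

\begin{theoremA}
Let $\Pi$ be $b^m$-symplectic. There is a bivector field $\Lambda$, supported in any prescribed neighborhood of $Z$, such that $\Pi+t\Lambda$ is Poisson for all $t\in\RR$ and has the following property for all $t>0$.
\begin{itemize}
\item If $m$ is even, it is symplectic.
\item If $m$ is odd, it is log-symplectic with critical hypersurface $Z$.
\end{itemize}
In particular $\Pi$ is a $C^\infty$-limit of such structures.
\end{theoremA}

The proof is a short refinement of the construction in \cite{GMW}. Most of this paper concerns the next question, which is whether the local form \eqref{eq:darboux} suffices. The abstract of \cite{GMW} describes its class of structures by this form alone, while the proofs there use Scott's definition. Theorem \ref{thm:converse} and Proposition \ref{prop:nonsymplectic} show that the difference matters.

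\begin{theoremB}\leavevmode
\begin{itemize}
\item A locally $b^m$-symplectic structure is $b^m$-symplectic if and only if it has an infinitesimal Poisson deformation along which the derivative of $\Pi^n$ is nowhere zero on $Z$.
\item For all $m,n\ge2$ there is a closed locally $b^m$-symplectic $2n$-manifold that admits no symplectic and no log-symplectic structure.
\end{itemize}
\end{theoremB}

A structure may fail the first-order test and still be a limit of symplectic structures. Such limits are governed by the symplectic foliation $\cF$ of $Z$ (Theorems \ref{thm:obstruction} and \ref{thm:two}, Proposition \ref{prop:four}).

\begin{theoremC}
Let $\Pi$ be locally $b^m$-symplectic, with $m$ even.
\begin{itemize}
\item If $\Pi$ is a uniform limit of symplectic structures, then $\cF$ is a uniform limit of fibrations over the circle.
\item If $m=2$, the converse holds.
\item If $m\ge4$ and $n\geq2$, there are two such structures on $\mathbb T^{2n}$ which agree at every point of $Z$, such that one is a $C^\infty$-limit of symplectic structures and the other is not even a uniform limit.
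\end{itemize}
\end{theoremC}

The first assertion needs no assumption on the order of vanishing of $\Pi^n$. We leave two questions open. For even $m\ge4$ we give two obstructions to uniform approximation, but not a complete criterion. For $m=2$ we show that $\Pi$ is a $C^\infty$-limit of symplectic structures when $\cF$ is a $C^\infty$-limit of fibrations, but we do not prove the converse.

\section{Preliminaries}

We write $\sigma^{[k]}=\sigma^k/k!$ for two-forms and bivectors, with $\sigma^{[-1]}=0$. The inverse of a nondegenerate two-form $\omega$ is normalized by $\iota_{\omega^{-1}}\omega^{[n]}=\omega^{[n-1]}$. For a volume form $\mu$ and a bivector $P$ we put $\Pf_\mu(P)=\iota_{P^{[n]}}\mu$. If $P=\omega^{-1}$ and $f=\Pf_\mu(P)$, then in a Darboux basis one checks that
\begin{equation}\label{eq:pf}
\mu=f\,\omega^{[n]},\qquad \iota_P\mu=f\,\omega^{[n-1]},\qquad \iota_{P^{[n-1]}}\mu=f\,\omega .
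\end{equation}

A \emph{collar} is a neighborhood $U=Z\times[-1,1]$ of $Z=Z\times\{0\}$, with second coordinate $x$. We rescale $x$ whenever we shrink the collar, and we identify forms on $Z$ with their pullbacks to $U$.

Suppose that $\Pi$ is nondegenerate off $Z$ and has rank $2n-2$ on $Z$. We write $\omega=\Pi^{-1}$ on $M\setminus Z$. Since the rank is constant along symplectic leaves, $Z$ is a union of leaves. They form a codimension-one foliation $\cF$, with leafwise symplectic form $\omega_\cF$.

Such a $\Pi$ is locally $b^m$-symplectic if and only if $\Pi^n$ vanishes to order exactly $m$ on $Z$. Indeed, Weinstein's splitting theorem \cite{Weinstein} reduces this to the planar structure $(x^m/k)\,\partial_x\wedge\partial_y$ with $k$ nowhere zero, and there we take $y_1=\int_0^yk\,dy$.

\begin{definition}[\cite{Scott,GMW}]\label{def:bm}
The structure $\Pi$ is {\bf $b^m$-symplectic} if, for some collar, it is a nondegenerate section of the second exterior power of the $b^m$-tangent bundle, which is spanned by $x^m\partial_x$ and the vector fields on $Z$. Equivalently, $\omega=x^{-m}dx\wedge A+B$ with $A$ and $B$ smooth, and $x^m\omega^n$ is nowhere zero.
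\end{definition}

We do not require $x$ to extend to a defining function on all of $M$, so this includes the structures of \cite{GMW}.

\subsection{Inverting a form with a pole}

\begin{lemma}\label{lem:inverse}
Let $\xi,\zeta$ be one-forms and $\sigma$ a two-form such that $\mu=\xi\wedge\zeta\wedge\sigma^{[n-1]}$ is nowhere zero. Define a function $g$ and bivector fields $Q,R$ by
\[
\sigma^{[n]}=g\mu,\qquad \iota_Q\mu=\xi\wedge\zeta\wedge\sigma^{[n-2]},\qquad \iota_R\mu=\sigma^{[n-1]}.
\]
Wherever $\tau\ne0$ and $1+g\tau\ne0$, the form $\Omega=\tau^{-1}\xi\wedge\zeta+\sigma$ is nondegenerate, and
\[
\Omega^{-1}=\frac{Q+\tau R}{1+g\tau},\qquad \Pf_\mu(\Omega^{-1})=\frac{\tau}{1+g\tau}.
\]
Moreover $Q$ is the inverse of the restriction of $\sigma$ to $K=\ker\xi\cap\ker\zeta$.
\end{lemma}

\begin{proof}
We have $\Omega^{[k]}=\tau^{-1}\xi\wedge\zeta\wedge\sigma^{[k-1]}+\sigma^{[k]}$. The cases $k=n$ and $k=n-1$ give the two formulas. The inverse of $\sigma|_K$ satisfies the equation defining $Q$, because the product of a form with $\xi\wedge\zeta$ depends only on its restriction to $K$.
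\end{proof}

Thus $\Omega^{-1}$ depends smoothly on $(\tau,\xi,\zeta,\sigma)$ across $\tau=0$, where it equals $Q$.

\subsection{Laurent decompositions}

The following extends the decomposition of $b^m$-forms in \cite{Scott}.

\begin{lemma}\label{lem:laurent}
If $\Pi$ is locally $b^m$-symplectic, then on any collar
\[
\omega=\sum_{i=2}^m d\Big(\frac{x^{1-i}}{1-i}\,\alpha_i\Big)+\frac{dx}{x}\wedge\alpha_1+\beta,
\]
where $\alpha_i\in\Omega^1(Z)$, $d\alpha_1=0$, $\ker\alpha_m=T\cF$, and $\beta$ is smooth and closed. If the collar is as in Definition \ref{def:bm}, all the $\alpha_i$ are closed.
\end{lemma}

\begin{proof}
By \eqref{eq:darboux}, $x^m\omega$ is smooth and has kernel $T\cF$ along $Z$. Write $\omega=dx\wedge a_x+b_x$, where $a_x$ and $b_x$ are forms on $Z$ depending on $x$. Let $\sum_{i=1}^m x^{-i}\alpha_i$ be the polar part of $a_x$. Closedness gives $\partial_xb_x=d_Za_x$. The Laurent expansion of a derivative has no $1/x$ term, so $d\alpha_1=0$. The polar part of $b_x$ is $\sum_{i\ge2}x^{1-i}d\alpha_i/(1-i)$. This gives the formula, and shows that $x^m\omega=dx\wedge\alpha_m$ along $Z$. In the $b^m$-symplectic case $b_x$ has no polar part.
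\end{proof}

\section{Desingularizing $b^m$-symplectic structures along a ray}

\subsection{The construction}
Everything in this subsection follows from one statement.

\begin{proposition}\label{prop:pencil}
Let $\Pi$ be $b^m$-symplectic. Any neighborhood of $Z$ contains a collar $U$, with a volume form $\mu$ and a bivector field $R$, such that for every $p\in C^\infty_c((-1,1))$ the field $\Pi+p(x)R$ is a Poisson structure on $M$, and on $U$
\[
\Pf_\mu(\Pi+p(x)R)=x^m+p(x).
\]
\end{proposition}

Fix $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\chi(0)>0$. Put $\Lambda=\chi(x)R$ for $m$ even and $\Lambda=x\chi(x)R$ for $m$ odd. The Pfaffian of $\Pi+t\Lambda$ is $x^m+t\chi$ in the first case and $x(x^{m-1}+t\chi)$ in the second. Hence we have:

\begin{theorem}\label{thm:ray}
The field $\Pi+t\Lambda$ is Poisson for all $t$. For all $t>0$ it is symplectic if $m$ is even, and log-symplectic with critical hypersurface $Z$ if $m$ is odd.
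\end{theorem}

To make the supports shrink, as they do in \cite{GMW}, replace $t\chi(x)$ by $e^{-1/\epsilon}\chi(x/\epsilon)$. The resulting structure $\Pi_\epsilon$ equals $\Pi$ for $|x|\ge\epsilon$, and $\|\Pi_\epsilon-\Pi\|_{C^r}=O(\epsilon^N)$ for all $r$ and $N$.

\begin{proof}[Proof of Proposition \ref{prop:pencil}]
By Lemma \ref{lem:laurent}, $\omega=x^{-m}dx\wedge A+\beta$, where $A=\sum x^{m-i}\alpha_i$ and $dx\wedge A$ is closed. Let $\beta_0$ be the restriction of $\beta$ to $Z$. Nondegeneracy says that $\alpha_m\wedge\beta_0^{n-1}$ is nowhere zero.

We first replace $\beta$ by $\beta_0$, using Moser's method as in \cite{Scott}. Write $\beta=\beta_0+d\nu$, where $\nu=\int_0^x\iota_{\partial_x}\beta$ vanishes at the points of $Z$. Put
\[
\omega_s=x^{-m}dx\wedge A+\beta_0+s\,d\nu,\qquad 0\le s\le1 .
\]
Along $Z$ the form $dx\wedge A\wedge(\beta_0+s\,d\nu)^{n-1}$ is independent of $s$. By Lemma \ref{lem:inverse}, $\omega_s^{-1}$ therefore extends smoothly to a neighborhood of $Z$. The vector field defined by $\iota_{X_s}\omega_s=-\nu$ is then smooth and vanishes on $Z$. Its flow exists near $Z$ up to time one and pulls $\omega_1=\omega$ back to $\omega_0$. After changing and shrinking the collar we thus have
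\[
\omega=x^{-m}dx\wedge A+\beta_0 ,
\]
and $\mu=dx\wedge A\wedge\beta_0^{[n-1]}$ is a volume form.

Apply Lemma \ref{lem:inverse} to $(dx,A,\beta_0)$. Since $\beta_0^n=0$, we have $g=0$, so $\Pi=Q+x^mR$. If $P(x)$ is nowhere zero, then $Q+PR$ is the inverse of the closed form $P^{-1}dx\wedge A+\beta_0$. It is therefore Poisson, with Pfaffian $P$. For an arbitrary smooth $P$, these two conclusions hold for $P+c$ when the constant $c$ is large. They are polynomial identities in $c$, so they also hold for $c=0$. Take $P=x^m+p$.
\end{proof}

\begin{remark}
The family in \cite{GMW} amounts to $p=\epsilon^mG(x/\epsilon)$ for a fixed nonzero $G$ of compact support. The supremum of $|p^{(m)}|$ is then independent of $\epsilon$, which is why convergence stops at $C^{m-1}$. For $m$ odd, folded symplectic forms are recovered as $x(x^{m+1}+t\chi)^{-1}dx\wedge A+\beta_0$. The inverse of a folded form is unbounded near the fold, so the approximating structures in Theorem \ref{thm:ray} cannot be taken folded. They cannot be taken symplectic either, since the Pfaffian of $\Pi$ changes sign.
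\end{remark}

\subsection{The converse}
Call a bivector field $\Lambda$ \emph{transverse} if $\Lambda\wedge\Pi^{n-1}$ is nowhere zero on $Z$.

\begin{theorem}\label{thm:converse}
For a locally $b^m$-symplectic structure $\Pi$ the following are equivalent.
\begin{enumerate}
\item[a)] $\Pi$ is $b^m$-symplectic.
\item[b)] There is a transverse $\Lambda$ on $M$ such that $\Pi+t\Lambda$ is Poisson for all $t$.
\item[c)] There is a transverse $\Lambda$ near $Z$ with $[\Pi,\Lambda]=0$.
\end{enumerate}
\end{theorem}

In particular, if $\Pi_t$ is a smooth family of Poisson structures with $\Pi_0=\Pi$ and $\frac{d}{dt}\big|_{t=0}\Pi_t^n$ is nowhere zero on $Z$, then $\Pi$ is $b^m$-symplectic.

\begin{proof}
Proposition \ref{prop:pencil} with $p=t\chi$ shows that a) implies b), and b) clearly implies c).

Assume c). Fix a collar and a volume form $\mu$ on it, for instance $x^m\omega^n$. Put $\Pi_t=\Pi+t\Lambda$ and $f_t=\Pf_\mu(\Pi_t)$. Near a point off $Z$ and for small $t$, the form $\omega_t=\Pi_t^{-1}$ is defined. Since $[\Pi_t,\Pi_t]=O(t^2)$, we have $d\omega_t=O(t^2)$. By \eqref{eq:pf},
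\[
d\iota_{\Pi_t}\mu=\frac{df_t}{f_t}\wedge\iota_{\Pi_t}\mu+O(t^2).
\]
Differentiate at $t=0$ and set $\phi=\dot f_0/f_0$. This gives
\begin{equation}\label{eq:modular}
d\phi\wedge\iota_\Pi\mu=d\iota_\Lambda\mu-\frac{df_0}{f_0}\wedge\iota_\Lambda\mu .
\end{equation}
The function $f_0$ is $x^m$ times a nowhere zero function, so the right side has at most a simple pole on $Z$. Up to sign, the left side is the contraction of $\mu$ with the vector field $\iota_{d\phi}\Pi$. Hence $x\,\iota_{d\phi}\Pi$ is smooth.

By transversality $x^m\phi$ is smooth and nowhere zero near $Z$. So $\tilde x=x\,|x^m\phi|^{-1/m}$ is a defining function of $Z$, and $\phi=\pm\tilde x^{-m}$. Therefore
\[
\iota_{d\tilde x}\Pi=\mp\tfrac1m\,\tilde x^{m+1}\iota_{d\phi}\Pi=\tilde x^mW
\]
with $W$ smooth. In a collar with coordinate $\tilde x$ we obtain $\Pi=\tilde x^m\partial_{\tilde x}\wedge W+\Pi'$, where $W$ and $\Pi'$ are tangent to the level sets of $\tilde x$. Thus $\Pi$ is a bivector of the $b^m$-tangent bundle of $\tilde x$. It is nondegenerate because $\Pi^n$ vanishes to order exactly $m$.
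\end{proof}

\section{Desingularization and fibrations}

\begin{definition}
A foliation $\cF$ of $Z$ defined by a nowhere zero one-form $\alpha$ is a {\bf uniform limit of fibrations} if there are closed one-forms $\Gamma_j$ and positive smooth functions $h_j$ such that $\Gamma_j/h_j\to\alpha$ uniformly. It is a {\bf smooth limit of fibrations} if the convergence can be taken to be $C^\infty$.
\end{definition}

The condition does not depend on the choice of $\alpha$. The name comes from Tischler's argument \cite{Tischler}: after a small perturbation $\Gamma_j$ has rational periods, and its kernel then defines a fibration of $Z$ over the circle.

\begin{theorem}\label{thm:obstruction}
Let $\Pi$ be a Poisson structure which is nondegenerate off $Z$ and has rank $2n-2$ on $Z$. Suppose that on a collar $U$ it is a uniform limit of symplectic structures.
\begin{enumerate}
\item[a)] The foliation $\cF$ is a uniform limit of fibrations. In particular $Z$ fibers over the circle.
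\item[b)] Let $B$ be a closed two-form on $Z$ cohomologous to the restriction of $\omega$ to $Z\times\{1\}$. Then each component of $Z$ contains a point at which $B^{n-1}|_{T\cF}=\omega_\cF^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $Z$ is connected. Let $\Pi_j=\omega_j^{-1}$ converge uniformly to $\Pi$. After passing to a subsequence, all the $\omega_j$ induce the same orientation of $U$. Choose a positive volume form $\mu=dx\wedge\mu_Z$ and orient $Z$ by $\mu_Z$. Put
\[
f_j=\Pf_\mu(\Pi_j)>0,\qquad \sigma_j=\iota_{\Pi_j^{[n-1]}}\mu,
\]
so that $\omega_j=\sigma_j/f_j$ by \eqref{eq:pf}. These converge uniformly to the corresponding objects $f$ and $\sigma$ for $\Pi$. The function $f$ is zero on $Z$ and positive elsewhere. The equation $\mu_Z=\alpha\wedge\omega_\cF^{[n-1]}$ determines a defining one-form $\alpha$ for $\cF$, and $\sigma=dx\wedge\alpha$ along $Z$.

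a) We integrate across the collar. Define a function and a one-form on $Z$ by
\[
h_j=\int_{-1}^1\frac{dx}{f_j},\qquad \gamma_j=\int_{-1}^1\iota_{\partial_x}\omega_j\,dx .
\]
Since $f_j\le C|x|+o(1)$, we have $\min h_j\to\infty$. For fixed $\delta>0$, the contribution of $|x|\ge\delta$ to $h_j$ stays bounded. The probability measures $dx/(h_jf_j)$ therefore concentrate at $x=0$, uniformly over $Z$. The form $\gamma_j/h_j$ is the average of $\iota_{\partial_x}\sigma_j$ against this measure, so $\gamma_j/h_j\to\alpha$ uniformly.

Let $b_j^\pm$ be the restriction of $\omega_j$ to $Z\times\{\pm1\}$. These forms converge uniformly to the restrictions $b^\pm$ of $\omega$. Since $\omega_j$ is closed, $d\gamma_j=b_j^+-b_j^-$, which is uniformly bounded.

Let $G$ be the Green operator of a metric on $Z$. For $q>\dim Z$, the operator $d^*G$ is bounded from $L^q$ to $W^{1,q}\subset C^0$. So $d^*Gd\gamma_j$ is a smooth, uniformly bounded primitive of $d\gamma_j$. The form $\Gamma_j=\gamma_j-d^*Gd\gamma_j$ is then closed, and
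\begin{equation}\label{eq:gamma}
\Gamma_j=\gamma_j+O(1)=h_j(\alpha+o(1)).
\end{equation}

b) We compute the volume $V_j=\int_U\omega_j^{[n]}$ in two ways. By \eqref{eq:pf}, $V_j=\int_Zh_j\mu_Z$, which tends to infinity. On the other hand, $\omega_j=b_j^-+d\nu_j$ with $\nu_j=\int_{-1}^x\iota_{\partial_x}\omega_j$. Since $(b_j^-)^n=0$, Stokes' theorem gives
\[
n!\,V_j=\int_Z\gamma_j\wedge\sum_{i=0}^{n-1}(b_j^+)^i\wedge(b_j^-)^{n-1-i}.
\]
Replacing $\gamma_j$ by $\Gamma_j$ changes this by $O(1)$. Now $\Gamma_j$ is closed, $[b_j^-]=[b_j^+]$ and $[b^+]=[B]$. Using also \eqref{eq:gamma} and $b_j^+\to b^+$, we get
\begin{align*}
V_j&=\int_Z\Gamma_j\wedge(b_j^+)^{[n-1]}+O(1)=\int_Z\Gamma_j\wedge(b^+)^{[n-1]}+o(V_j)\\
&=\int_Z\Gamma_j\wedge B^{[n-1]}+o(V_j)=\int_Zh_j\,\alpha\wedge B^{[n-1]}+o(V_j).
\end{align*}
Write $\alpha\wedge B^{[n-1]}=k\mu_Z$. We have shown that $\int h_j(1-k)\mu_Z=o(\int h_j\mu_Z)$. Since $Z$ is compact and connected, $1-k$ must vanish somewhere.
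\end{proof}

\section{Desingularizing locally $b^2$-symplectic structures}

\begin{theorem}\label{thm:two}
Let $\Pi$ be locally $b^2$-symplectic.
\begin{enumerate}
\item[a)] $\Pi$ is a uniform limit of symplectic structures if and only if $\cF$ is a uniform limit of fibrations.
\item[b)] If $\cF$ is a smooth limit of fibrations, then $\Pi$ is a $C^\infty$-limit of symplectic structures.
\end{enumerate}
In both cases the approximations can be taken equal to $\Pi$ outside any given neighborhood of $Z$.
\end{theorem}

As a consequence, whether $\Pi$ is a uniform limit of symplectic structures depends only on the foliated manifold $(Z,\cF)$.

\subsection{A lemma on holonomy}
The following lemma is needed to control the logarithmic term of $\omega$. Its first step adapts Sacksteder's method for finding contracting holonomy \cite{Sacksteder}, with times chosen as in Pliss' lemma \cite{Pliss}. Its second step is the construction of subsolutions familiar from weak KAM theory \cite{FS}.

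\begin{lemma}\label{lem:holonomy}
Let $\cF=\ker\alpha$ be a uniform limit of fibrations on a closed Riemannian manifold $Z$, and write $d\alpha=\theta\wedge\alpha$. For every $\kappa>0$ there is a smooth function $\Psi$ such that $|(\theta-d\Psi)|_{T\cF}|\le3\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1. There is a constant $C_1$ such that every Lipschitz path $c$ in a leaf satisfies}
\begin{equation}\label{eq:growth}
\int_c\theta\ge-\kappa\len(c)-C_1 .
\end{equation}

Choose a vector field $v$ with $\alpha(v)=1$, and let $\varphi_r$ be its flow. On $T\cF$ we have $L_v\alpha=-\theta$. Given a path $c(t)$ with $|\dot c|\le1$ and a function $0<r(t)\le1$, put $c_\pm(t)=\varphi_{\pm r(t)}(c(t))$. Then $\alpha(\dot c_\pm)=\pm\dot r+(\varphi_{\pm r}^*\alpha)(\dot c)$. Hence there is a constant $C\ge1$ such that
\begin{align}
\pm\alpha(\dot c_\pm)&\ge\dot r-r\,\theta(\dot c)-Cr^2&&\text{if $c$ lies in a leaf,}\label{eq:leaf}\\
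\pm\alpha(\dot c_\pm)&\ge\dot r-C|\dot c|&&\text{in general.}\label{eq:any}
\end{align}
Put $r_0=\min(1,\kappa/4C)$ and $\rho=r_0/4C$.

If \eqref{eq:growth} fails for every $C_1$, there are unit speed leafwise paths $c:[0,T]\to Z$, with $T$ arbitrarily large, such that $\int_c\theta\le-\kappa T$. Set
\[
S(t)=\int_0^t\theta(\dot c)+\frac{\kappa t}2 ,
\]
so that $S(0)=0$ and $S(T)\le-\kappa T/2$. For each integer $0\le i\le\kappa T/2$, let $t_i$ be the last time at which $S=-i$. The $t_i$ increase, and $S\le-i$ on $[t_i,T]$. If $T$ is large, compactness of $Z$ gives $i<j$ such that $c(t_i)$ and $c(t_j)$ are at distance less than $\rho$.

On $[t_i,t_j]$ take $r=r_0e^{S+i}\le r_0$. By \eqref{eq:leaf},
\[
\pm\alpha(\dot c_\pm)\ge\kappa r/2-Cr^2\ge\kappa r/4 .
\]
We have $r(t_i)=r_0$ and $r(t_j)\le r_0/2$. Now return from $c(t_j)$ to $c(t_i)$ in unit time along a shortest geodesic, while $r$ increases linearly to $r_0$. On this segment \eqref{eq:any} gives $\pm\alpha(\dot c_\pm)\ge r_0/4$.

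We obtain freely homotopic Lipschitz loops $c_+$ and $c_-$ on which $\pm\alpha(\dot c_\pm)$ has a positive lower bound. If $\Gamma$ is closed, $h>0$, and $\Gamma/h$ is close enough to $\alpha$, then $\int_{c_+}\Gamma>0>\int_{c_-}\Gamma$. This is impossible.

\emph{Step 2. Construction of $\Psi$.}
Embed $T\cF$ isometrically in a trivial bundle $Z\times\RR^N$. Let $X_1,\dots,X_N$ be the orthogonal projections of the standard basis to $T\cF$. For $z\in Z$ and a measurable $w:[0,T]\to\RR^N$ with $|w|\le1$, let $c$ solve $\dot c=\sum w_iX_i(c)$ with $c(T)=z$. Such paths lie in leaves and have speed at most one, and every leafwise path of speed at most one is of this form. Define
\[
J(z,w)=\int_c\theta+2\kappa T,\qquad \Phi(z)=\inf_{T\ge0,\ w}J(z,w).
\]
Taking $T=0$ shows that $\Phi\le0$, while $J\ge\kappa T-C_1$ by \eqref{eq:growth}. So the infimum may be restricted to $T\le C_1/\kappa$. For these $T$, Gronwall's inequality shows that the functions $J(\cdot,w)$ have a common Lipschitz constant on each component of $Z$. Hence $\Phi$ is Lipschitz.

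Concatenating paths gives
\[
\Phi(z')-\Phi(z)\le\int_c\theta+2\kappa\len(c)
\]
for every leafwise path $c$ from $z$ to $z'$. Thus $|(d\Phi-\theta)|_{T\cF}|\le2\kappa$ wherever $\Phi$ is differentiable. This bound is a convex condition on $d\Phi$ that varies continuously with the point. Mollifying $\Phi$ in charts therefore gives smooth functions $\Phi_a$, uniformly close to $\Phi$, which satisfy it up to an arbitrarily small error. Put $\Psi=\sum\rho_a\Phi_a$ for a fixed partition of unity $\rho_a$. Since
\[
d\Psi=\sum\rho_a\,d\Phi_a+\sum(\Phi_a-\Phi)\,d\rho_a,
\]
a fine enough mollification gives the result.
\end{proof}

Applying \eqref{eq:growth} to the iterates of a loop and of its inverse, and using Theorem \ref{thm:obstruction}, we also get:

\begin{corollary}\label{cor:linear}
Under the hypotheses of Theorem \ref{thm:obstruction}, the integral of $\theta$ over every loop in a leaf is zero. That is, $\cF$ has trivial linear holonomy.
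\end{corollary}

\subsection{Proof of Theorem \ref{thm:two}}
Write $\alpha=\alpha_2$ and $a=\alpha_1$ in Lemma \ref{lem:laurent}, and let $d\alpha=\theta\wedge\alpha$. Then
\begin{equation}\label{eq:two}
\begin{split}
\omega&=-d\Big(\frac\alpha x\Big)+\frac{dx}x\wedge a+\beta\\
&=\frac1{x^2}(dx-x\theta)\wedge(\alpha+xa)+\beta+\theta\wedge a .
\end{split}
\end{equation}
Since $x^2\omega^n$ is nowhere zero, Lemma \ref{lem:inverse} applies near $Z$ and gives $\omega_\cF=(\beta+\theta\wedge a)|_{T\cF}$. If we replace $x$ by $kx$, where $k$ is a positive function on $Z$, the data change by
\begin{equation}\label{eq:rescale}
(\alpha,\ \theta,\ a,\ \beta)\longmapsto(k\alpha,\ \theta+d\log k,\ a,\ \beta-d\log k\wedge a).
\end{equation}

\begin{proof}[Proof of a)]
Necessity is Theorem \ref{thm:obstruction}. For sufficiency, fix a metric on $M$ and a small $\kappa>0$. By Lemma \ref{lem:holonomy} and \eqref{eq:rescale} we may assume that $|\theta|_{T\cF}|\le3\kappa$. The form $a$ does not depend on $\kappa$. Hence the leafwise forms
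\[
\varpi_s=(\beta+s\,\theta\wedge a)|_{T\cF}=\omega_\cF-(1-s)(\theta\wedge a)|_{T\cF},\qquad 0\le s\le1,
\]
are nondegenerate, and their inverses lie within $C_2\kappa$ of $\Pi|_Z$, with $C_2$ independent of $\kappa$. From now on $\kappa$ and the coordinate $x$ are fixed, and implied constants may depend on them.

For small $\delta>0$ we make three choices, in this order.
\begin{itemize}
\item Choose a smooth function $\ell(x)$ equal to $1/x$ for $|x|\ge\delta/2$.
\item Choose a closed one-form $\Gamma=h(\alpha+E)$ on $Z$, with $h>0$ and $|E|\le\delta/(1+\max|\ell|)$.
\item Choose a smooth $T(x)\ge0$, supported in $(-\delta,\delta)$, such that $Th\ge2(|\ell'|+\ell^2+\delta^{-2})$ for $|x|\le\delta/2$.
\end{itemize}
Define
\[
\omega'=-d(\ell\alpha)+\ell\,dx\wedge a+T\,dx\wedge\Gamma+\beta .
\]
The large term $T\,dx\wedge\Gamma$ plays the part of the form pulled back from the base in Thurston's construction \cite{Thurston}. The form $\omega'$ is smooth and closed, and it equals $\omega$ for $|x|\ge\delta$.

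Put $N=Th-\ell'$. On $|x|\le\delta$ we have
\begin{equation}\label{eq:N}
N\ge\delta^{-2},\qquad N\ge\ell^2,\qquad N\ge Th/2 .
\end{equation}
For $|x|\le\delta/2$ this follows from the choice of $T$. For $|x|\ge\delta/2$ it holds because $-\ell'=\ell^2=x^{-2}$. Expanding the product shows that $\omega'=N\,\xi\wedge\zeta+\sigma$, where
\begin{gather*}
\xi=dx-\frac\ell N\,\theta,\qquad \zeta=\alpha+\frac{Th}{N}E+\frac\ell N\,a,\\
\sigma=\beta+\frac{\ell^2}N\,\theta\wedge a+\frac{Th}N\,\theta\wedge\ell E .
\end{gather*}
By \eqref{eq:N} we have $|\ell|/N\le N^{-1/2}\le\delta$ and $Th/N\le2$, and $s=\ell^2/N$ lies in $[0,1]$. So on $|x|\le\delta$,
\[
N^{-1}\le\delta^2,\quad \xi=dx+O(\delta),\quad\zeta=\alpha+O(\delta),\quad\sigma=\beta+s\,\theta\wedge a+O(\delta).
\]

Apply Lemma \ref{lem:inverse}, using the compactness of $Z\times[0,1]$. For small $\delta$ the form $\omega'$ is nondegenerate on $|x|\le\delta$. Its inverse at $(z,x)$ differs from $\varpi_s^{-1}$ at $z$ by $o(1)$, uniformly as $\delta\to0$. Thus $\omega'$ is symplectic on $M$, and
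\[
\|(\omega')^{-1}-\Pi\|_{C^0}\le C_2\kappa+o(1).
\]
Since $\kappa$ was arbitrary, this proves a).
\end{proof}

\begin{proof}[Proof of b)]
Let $\tilde\alpha_j=\Gamma_j/h_j$ converge to $\alpha$ in $C^\infty$. Fix $v$ with $\alpha(v)=1$ and take $\theta=-\iota_vd\alpha$. The forms $\theta_j=-\iota_vd\tilde\alpha_j/\tilde\alpha_j(v)$ satisfy $d\tilde\alpha_j=\theta_j\wedge\tilde\alpha_j$ and converge to $\theta$ in $C^\infty$. Let $\rho(x)$ be a cutoff function with small support, equal to $1$ near $0$, and put
\[
\omega_j=\omega-d\big(\rho(x)(\tilde\alpha_j-\alpha)/x\big).
\]
On a fixed small collar, $\omega_j$ is given by \eqref{eq:two} with $\tilde\alpha_j,\theta_j$ in place of $\alpha,\theta$. Outside this collar it converges to $\omega$ in $C^\infty$. By Lemma \ref{lem:inverse}, for large $j$ its inverse extends to a Poisson structure $\Pi_j$ on $M$, and $\Pi_j\to\Pi$ in $C^\infty$.

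Now apply \eqref{eq:rescale} with $k=h_j$. The form $h_j\tilde\alpha_j$ is closed, so $\Pi_j$ is $b^2$-symplectic for the coordinate $h_jx$. By Theorem \ref{thm:ray}, each $\Pi_j$ is a $C^\infty$-limit of symplectic structures. A diagonal sequence completes the proof.
\end{proof}

\section{Examples and counterexamples}

\subsection{Structures built from foliations}\label{sec:model}
Let $Y$ be a closed manifold of dimension $2n-1$. Suppose that it carries a one-form $\alpha$ with $d\alpha=\theta\wedge\alpha$ and a closed two-form $\beta$ with $\alpha\wedge\beta^{n-1}$ nowhere zero. The form $d(u\alpha)+\beta$ on $Y\times\RR$ is the one that Eliashberg and Thurston \cite{ET} associate with a taut foliation. We close up its ends.

For $m\ge2$, on $M=Y\times\RR/2\pi\mathbb Z$ with circle coordinate $s$, put
\[
\omega=d(u\alpha)+\beta,\qquad u=\frac{\cos s}{\sin^{m-1}s}.
\]
Then $\omega=\tau^{-1}(ds+\tau u\,\theta)\wedge\alpha+\beta$, where
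\[
\tau=\frac1{u'}=\frac{-\sin^ms}{\sin^2s+(m-1)\cos^2s}.
\]
Both $\tau$ and $\tau u$ are smooth and vanish on $Z=\{\sin s=0\}$. Lemma \ref{lem:inverse} applies with $\mu=ds\wedge\alpha\wedge\beta^{[n-1]}$ and $g=0$. So $\omega^{-1}$ is a locally $b^m$-symplectic structure on $M$. Its critical hypersurface consists of two copies of $Y$, foliated by $\ker\alpha$ with leafwise form $\beta$.

\begin{proposition}\label{prop:nonsymplectic}
For all $m,n\ge2$ there is a closed oriented $2n$-manifold which has a locally $b^m$-symplectic structure, but no symplectic or log-symplectic structure.
\end{proposition}

\begin{proof}
Let $Y$ be the quotient of $\mathrm{PSL}_2(\RR)$ by the $(2,3,7)$ triangle group. This is the Brieskorn homology sphere $\Sigma(2,3,7)$ \cite{Milnor}. Left invariant forms give a coframe $\theta,\alpha,\alpha'$ of $Y$ with
\[
d\alpha=\theta\wedge\alpha,\qquad d\alpha'=-\theta\wedge\alpha'
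\]
(compare \cite{Mitsumatsu}). Take $\beta=d\alpha'$ in the construction above, and form the product with the symplectic manifold $(S^2)^{n-2}$.

We have $H^2(Y\times S^1;\RR)=0$. So every class $c$ of degree two on the product is pulled back from $(S^2)^{n-2}$, and satisfies $c^{n-1}=0$. But a closed symplectic or log-symplectic $2n$-manifold has a class of degree two with $c^{n-1}\ne0$. In the log-symplectic case this is the theorem of M\u{a}rcu\c{t} and Osorno Torres \cite{MO}.
\end{proof}

\begin{remark}
The mapping torus of a matrix in $\mathrm{SL}_2(\mathbb Z)$ of trace greater than $2$ has a coframe satisfying the same two equations, with $\theta$ closed. The form $\xi=ds+\tau u\,\theta$ is then integrable. So $\omega$ is a symplectic form on a hypersurface algebroid in the sense of \cite{BPW,BW}, namely that of the vector fields $X$ with $\xi(X)$ divisible by $\tau$. A closed orbit of the suspension flow lies in a leaf, and $\theta$ has nonzero integral over it. By Corollary \ref{cor:linear}, approximation by symplectic structures fails in this intermediate class too.
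\end{remark}

\subsection{Three structures of order two}
Take $m=2$ and $Y=\mathbb T^3$, with coordinates $y,p,q$ modulo $2\pi$. Let $\alpha=dy-\psi(y)\,dp$ and $\beta=dp\wedge dq$.
\begin{itemize}
\item For $\psi=0$ the structure is $b^2$-symplectic.
\item For $\psi=\sin^2y$ it is not $b^2$-symplectic, because the leaf $y=0$ has holonomy and so $\cF$ is not defined by a closed form. For $\epsilon>0$, however, $dy-(\psi+\epsilon)dp$ is a positive multiple of a closed form. By Theorem \ref{thm:two} the structure is a $C^\infty$-limit of symplectic structures.
\item For $\psi=\sin y$ the leaf $y=0$ has nontrivial linear holonomy. By Corollary \ref{cor:linear} the structure is not a uniform limit of symplectic structures, although it lives on $\mathbb T^4$.
\end{itemize}

\subsection{Higher even order}
We conclude by showing that Theorem \ref{thm:two} does not extend to higher order.

\begin{proposition}\label{prop:four}
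Let $m\ge4$ be even and $n\ge2$. There are locally $b^m$-symplectic structures $\Pi_0$ and $\Pi_1$ on $\mathbb T^{2n}$ which have the same critical hypersurface $Z$ and agree at each of its points, with the following properties. The foliation $\cF$ is a fibration, $\Pi_0$ is a $C^\infty$-limit of symplectic structures, and $\Pi_1$ is not a uniform limit of symplectic structures.
\end{proposition}

\begin{proof}
First let $n=2$. Let $\Pi_0$ be the structure of Section \ref{sec:model} for $Y=\mathbb T^3$, $\alpha=dy$ and $\beta=\frac m{m-1}dp\wedge dq$. It is $b^m$-symplectic, so Theorem \ref{thm:ray} applies to it.

To define $\Pi_1$, put $w=\cot s$ and $k=(m-2)\cos^2y+\sin^2y$, and let
\[
\omega=d\Big((w^{m-1}+w)\,k\,dy+w^{m-2}\cos y\,dp-w\sin y\,dq\Big)+dp\wedge dq .
\]
Set $N=(m-1)w^{m-2}+1$ and
\[
a=(m-2)w^{m-3}\cos y\,dp-\sin y\,dq,\qquad b=w^{m-2}\sin y\,dp+w\cos y\,dq .
\]
Then
\[
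\omega=Nk\,dw\wedge dy+dw\wedge a+b\wedge dy+dp\wedge dq,\qquad a\wedge b=w^{m-2}k\,dp\wedge dq .
\]
With $\tau=-\sin^2s/(Nk)$ this becomes
\[
\omega=\tau^{-1}(ds+\tau b)\wedge\Big(dy+\frac a{Nk}\Big)+\Big(1+\frac{w^{m-2}}N\Big)dp\wedge dq .
\]
Since $m$ is even, the function
\[
\frac1N=\frac{\sin^{m-2}s}{(m-1)\cos^{m-2}s+\sin^{m-2}s}
\]
is smooth. It follows that $\tau$ is smooth and vanishes to order exactly $m$ on $Z=\{\sin s=0\}$. The forms $\tau b$ and $a/(Nk)$ are smooth and vanish on $Z$. The function $w^{m-2}/N$ is smooth and nonnegative, and equals $1/(m-1)$ on $Z$.

Lemma \ref{lem:inverse} applies on all of $\mathbb T^4$, with $g=0$. It shows that $\Pi_1=\omega^{-1}$ is locally $b^m$-symplectic, that the leaves in $Z$ are the tori $y=\mathrm{const}$, and that
\[
\omega_\cF=\tfrac m{m-1}\,dp\wedge dq .
\]
Hence $\Pi_1=\Pi_0$ along $Z$. But the restriction of $\omega$ to a hypersurface $s=\mathrm{const}$ off $Z$ is cohomologous to $B=dp\wedge dq$, which nowhere agrees with $\omega_\cF$. By Theorem \ref{thm:obstruction} b), $\Pi_1$ is not a uniform limit of symplectic structures.

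For $n>2$, take products with a symplectic $\mathbb T^{2n-4}$ and add its symplectic form to $B$. The ratio of $\omega_\cF^{n-1}$ to $B^{n-1}$ on the leaves is still $m/(m-1)$, so the same argument applies.
\end{proof}

\end{document}
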